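\documentclass[12pt,aps,prd,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\pa}{\partial}

\begin{document}
\title{The causality threshold for G\"odel-type universes in the aether-modified gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study G\"odel-type metrics in the gravity with the aether term $\alpha u^au^bR_{ab}$, exactly in $\alpha$ and with no symmetry imposed on the aether, which may be dynamical or a fixed background. We show that a G\"odel-type universe without closed timelike curves can be filled with an ordinary perfect fluid, at rest or moving along the rotation axis, if and only if $\alpha<0$. (For a fixed background, the boost of the aether is assumed to be bounded.) The causal solutions are explicit and exist for arbitrarily small $|\alpha|$. We also determine when the aether can replace the matter in the G\"odel universe. A timelike or null aether never can. A spacelike one can precisely when $\alpha\geq1$ and the cosmological constant vanishes, and we find all such aethers.
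\end{abstract}

\maketitle

Whether the Lorentz symmetry is an exact property of gravity is an open question, and its study requires models in which this symmetry is broken. A general list of the possible Lorentz-breaking terms has been given in \cite{Kost}. The best studied CPT-even models select a preferred direction by means of a vector field. They include the bumblebee gravity \cite{Kost} and the Einstein-aether theory, whose wave spectrum was obtained in \cite{JM} and whose behaviour under the redefinitions $g_{ab}\to g_{ab}+\epsilon u_au_b$ was described in \cite{Foster}. The simplest coupling of such a vector to the curvature is the term $u^au^bR_{ab}$, used by Carroll and Tam \cite{Carroll}. Following \cite{FNPS}, we call the Einstein-Hilbert action supplemented by this term the nonminimal aether-modified gravity.

A standard test of causality in a modified gravity is provided by the G\"odel metric \cite{Godel}, which has closed timelike curves (CTCs), and by the G\"odel-type metrics \cite{Reb}, some of which do not. Furtado, Nascimento, Petrov and Santos \cite{FNPS} applied this test to the present theory. Taking the aether at rest, they found the matter which supports the G\"odel metric, computed a first-order deformation of this metric, and concluded that causality is preserved. They left open whether another aether could support the G\"odel metric in empty space. In the Einstein-aether theory, solutions with an aligned aether were constructed in \cite{Gurses}, and a solution without matter was found in \cite{Balakin} for a two-component aether and specially related couplings. The bumblebee gravity was considered in \cite{Bumb,Jesus}, where, for a nonzero coupling, only noncausal solutions were obtained. More recently, fixed backgrounds invariant under all the G\"odel isometries were studied in \cite{Riq}, and a homogeneous Kalb-Ramond field in \cite{Belchior}. In these works the form or the symmetry of the Lorentz-breaking field is prescribed in advance. Here we allow an arbitrary smooth aether and work exactly in the coupling. We obtain three results, labelled (A), (B) and (C) below: the list of the perfect-fluid solutions with a dynamical aether away from one special metric, the complete answer to the empty-space question, and the exact range of couplings for which a causal universe with ordinary matter exists.

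We use the signature $(-+++)$ and the units $8\pi G=1$. The G\"odel-type metrics are
\begin{equation}
ds^2=-(\theta^0)^2+(\theta^1)^2+(\theta^2)^2+(\theta^3)^2,\qquad d\theta^0=2\omega\,\theta^1\wedge\theta^2,\qquad \theta^3=dz,
\label{metric}
\end{equation}
with $\omega>0$. Here $(\theta^1)^2+(\theta^2)^2$ is the metric of a surface of constant curvature $-m^2$, which we call the base, and $\theta^0-dt$ is a one-form on the base. For $m^2>0$ the spacetime is $\mathbb{R}^4$, with the global frame
\begin{equation}
\theta^0=dt+\frac{2\omega}{m}e^{mx}dy,\qquad \theta^1=dx,\qquad \theta^2=e^{mx}dy .
\label{horo}
\end{equation}
For $m^2\leq0$ we will need only local statements. The dual frame is $e_a$, components refer to this frame, and $i,j=1,2$, $A,B=0,3$. The nonzero components of the Ricci tensor are
\begin{equation}
R_{00}=2\omega^2,\qquad R_{ij}=(2\omega^2-m^2)\delta_{ij}.
\label{ricci}
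\end{equation}
CTCs exist if and only if $m^2<4\omega^2$ \cite{Reb}. The G\"odel metric has $m^2=2\omega^2$. The metric with $m^2=4\omega^2$ is $AdS_3\times\mathbb{R}$, where $AdS_3$ denotes the simply connected anti-de Sitter space \cite{Rooman}.

The action of the theory is
\begin{equation}
S=\int d^4x\sqrt{|g|}\Big[\frac12\big(R-2\Lambda-\alpha u^au^bR_{ab}\big)+\frac{\lambda}{2}(u^au_a-\sigma)+L_{mat}\Big],
\end{equation}
where $\alpha\neq0$, and $\sigma=-1,0,1$ for a timelike, null or spacelike aether. Put $h_{ab}=u_au_b$. Variation of the metric at fixed $u^a$ gives
\begin{align}
&G_{ab}+\Lambda g_{ab}+\frac{\alpha}{2}W_{ab}-\lambda h_{ab}=T_{ab},\label{eom}\\
&W_{ab}=(R_{cd}h^{cd}-\nabla_c\nabla_dh^{cd})g_{ab}+\nabla_c\nabla_ah^c_b+\nabla_c\nabla_bh^c_a-\Box h_{ab}.\nonumber
\end{align}
We treat two versions of the theory. A {\it dynamical} aether also satisfies its own equation,
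\begin{equation}
\alpha R_{ab}u^b=\lambda u_a .
\label{aether}
\end{equation}
A {\it background} aether is not varied: one sets $\lambda=0$ and requires $u^au_a=\sigma$ on the solution. In this case (\ref{eom}) is the field equation of \cite{FNPS} written in our signature, with $\alpha=\alpha_g$.

Since the trace of $h_{ab}$ is constant, the tensor
\begin{equation}
X_{ab}=\frac12\big(\nabla_c\nabla_ah^c_b+\nabla_c\nabla_bh^c_a-\Box h_{ab}\big)
\label{Xdef}
\end{equation}
is the first variation of the Ricci tensor along $\delta g_{ab}=h_{ab}$. Reversing the trace in (\ref{eom}), we get the exact equation
\begin{equation}
\Sigma_{ab}\equiv R_{ab}+\alpha X_{ab}-\lambda h_{ab}=T_{ab}-\frac12Tg_{ab}+\Lambda_*g_{ab},
\label{main}
\end{equation}
where $\Lambda_*=\Lambda+\frac12(\alpha R_{cd}h^{cd}-\lambda\sigma)$. For the dynamical aether, $\Lambda_*=\Lambda$. For a perfect fluid with the velocity $V^a$, whose energy-momentum tensor is conserved as usual, this reads
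\begin{equation}
\Sigma_{ab}=wV_aV_b+fg_{ab},\qquad w=\rho+p,\qquad f=\frac12(\rho-p)+\Lambda_* .
\label{fluid}
\end{equation}

Let us compute $X_{ab}$ for any $h_{ab}$ of constant trace which is independent of $t$ and $z$. Consider a metric $\mathcal{G}_{AB}\Theta^A\Theta^B+\kappa_{ij}dx^idx^j$ with this symmetry. Let $\epsilon_{ij}$, $D_i$ and $K$ be the area form, the covariant derivative and the curvature of $\kappa_{ij}$, and put $d\Theta^A=b^A\epsilon$, $b_A=\mathcal{G}_{AB}b^B$, $\Psi=|\det\mathcal{G}|^{1/2}$. The standard Kaluza-Klein formulas, in the basis $(\Theta^A,dx^i)$, are
\begin{align*}
R_{AB}&=-\frac{1}{2\Psi}\mathcal{G}_{AC}D^i(\Psi\,\mathcal{G}^{CE}D_i\mathcal{G}_{EB})+\frac12b_Ab_B,\qquad
R_{Ai}=\frac{1}{2\Psi}\epsilon_{ij}D^j(\Psi b_A),\\
R_{ij}&=\Big(K-\frac12b^Ab_A\Big)\kappa_{ij}-D_iD_j\ln\Psi-\frac14{\rm tr}(\mathcal{G}^{-1}D_i\mathcal{G}\,\mathcal{G}^{-1}D_j\mathcal{G}).
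\end{align*}
For the metric (\ref{metric}), $b^0=2\omega$ and $b^3=0$. With $h_\perp=h_{11}+h_{22}$ and $C_A=\epsilon_{ij}D_ih_{Aj}$, the variations are
\begin{gather*}
\mathcal{G}_{AB}\delta\Theta^B=h_{Ai}\theta^i,\qquad \delta b_A=C_A-\frac12h_\perp b_A+2\omega h_{A0},\qquad \delta\ln\Psi={\rm const}-\frac12h_\perp,\\
2\delta K=D_kD_lh_{kl}-D^2h_\perp+m^2h_\perp .
\end{gather*}
Hence
\begin{align}
X_{00}&=-\tfrac12D^2h_{00}-2\omega C_0-2\omega^2(h_\perp+2h_{00}),\nonumber\\
X_{03}&=-\tfrac12D^2h_{03}-\omega C_3-2\omega^2h_{03},\qquad X_{33}=-\tfrac12D^2h_{33},\nonumber\\
X_{0i}&=-2\omega^2h_{0i}+\tfrac12\epsilon_{ij}D_j\big[C_0+2\omega(h_\perp+h_{00})\big],\qquad
X_{3i}=\tfrac12\epsilon_{ij}D_j(C_3+2\omega h_{03}),\nonumber\\
X_{ij}&=\big[\delta K-2\omega C_0-2\omega^2(h_\perp+h_{00})\big]\delta_{ij}+(2\omega^2-m^2)h_{ij}+\tfrac12D_iD_jh_\perp .
\label{Xgen}
\end{align}
If the components $h_{ab}$ are constant in the frame (\ref{horo}), then $C_A=mh_{A2}$ and $\delta K=m^2h_{11}$, so that
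\begin{align}
X_{00}&=-2m\omega h_{02}-2\omega^2(h_\perp+2h_{00}),\qquad X_{0i}=-2\omega^2h_{0i},\nonumber\\
X_{03}&=-m\omega h_{23}-2\omega^2h_{03},\qquad X_{3i}=X_{33}=0,\nonumber\\
X_{ij}&=\big[m^2h_{11}-2m\omega h_{02}-2\omega^2(h_\perp+h_{00})\big]\delta_{ij}+(2\omega^2-m^2)h_{ij}.
\label{Xconst}
\end{align}

We start with the aether at rest, $u=e_0$. For any sign of $m^2$, Eq.~(\ref{Xgen}) gives a diagonal $\Sigma_{ab}$ with
\begin{equation}
\Sigma_{00}=2(1-2\alpha)\omega^2-\lambda,\qquad \Sigma_{11}=\Sigma_{22}=2(1-\alpha)\omega^2-m^2,\qquad\Sigma_{33}=0.
\label{aligned}
\end{equation}
As a check, for $m^2=2\omega^2=1$ and $\lambda=\Lambda=0$ we recover the values $T_{00}=\frac12(1-5\alpha)$, $T_{11}=\frac12(1-\alpha)$, $T_{33}=\frac12(1+\alpha)$ of \cite{FNPS}. This stress is anisotropic. For a perfect fluid, the vanishing of the off-diagonal components in (\ref{fluid}) requires $w=0$ or $V=e_0$. In both cases $\Sigma_{11}=\Sigma_{33}=f$, which means that $f=0$ and
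\begin{equation}
m^2=2(1-\alpha)\omega^2 .
\label{branch}
\end{equation}
The aligned ansatz is that of \cite{FNPS,Gurses}, but for the dynamical aether it is not an assumption. By (\ref{aether}), a timelike $u$ is an eigenvector of the Ricci tensor. Since $u^0\neq0$, its eigenvalue is $-2\omega^2$, so $\lambda=-2\alpha\omega^2$. By (\ref{ricci}), $u^3=0$, and also $u^i=0$ unless $m^2=4\omega^2$. We have proved the following local statement.

{\bf (A)} {\it Let $m^2\neq4\omega^2$. A G\"odel-type metric, a timelike dynamical aether and a perfect fluid form a solution if and only if $u=\pm e_0$, Eq.~(\ref{branch}) holds, $\rho+p=m^2$, $\rho-p=-2\Lambda$, and the fluid, if $m\neq0$, is at rest.}

In particular, for every $\alpha<1$, the dust with $\rho=-2\Lambda=1/a^2$, which is exactly the source used by G\"odel, generates the metric
\begin{equation}
ds^2=a^2\Big[-\Big(dt+\frac{e^xdy}{\sqrt{1-\alpha}}\Big)^2+dx^2+\frac12e^{2x}dy^2+dz^2\Big].
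\label{exact}
\end{equation}
The same metric solves the background equations, with the dust density $2(1-2\alpha)\omega^2$. It contains CTCs for all $-1<\alpha<1$. Thus, contrary to the conclusion of \cite{FNPS}, a small aether term does not exclude the violation of causality. (The deformed metric of \cite{FNPS} does not remove the CTCs either, since they persist in its surfaces $z={\rm const}$.)

Next, we ask whether the aether can replace the matter. The answer is the same in both versions of the theory.

{\bf (B)} {\it The G\"odel metric is not a solution with $T_{ab}=0$, for any $\alpha$ and $\Lambda$ and in any open region, if the aether is timelike or null. With a spacelike aether, it is such a solution on the whole spacetime if and only if $\Lambda=0$, $\alpha\geq1$ and}
\begin{equation}
u_adx^a=\alpha^{-1/2}\,d\ell\pm(1-\alpha^{-1})^{1/2}\,dz,
\label{vac}
\end{equation}
{\it where $\ell$ is a smooth function on the base with $|D\ell|=1$, for example $\ell=x$.}

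To prove it, set $m^2=2\omega^2$ and write $u=\gamma e_0+v^ie_i+\zeta e_3$, so that $\zeta^2=\sigma+\gamma^2-v^2$ with $v^2=v_iv_i$. The one-form $E_a=R_{ab}u^b$ equals $2\omega^2\gamma\,\theta^0$. We first exclude an open region where $\gamma\neq0$. A dynamical aether would be $\pm e_0$ there, and (A) would require $m=0$. For a background aether, the divergence of (\ref{eom}) gives $\nabla^aW_{ab}=0$. The invariance of $\int\sqrt{|g|}\,R_{ab}u^au^b$ under simultaneous diffeomorphisms of $g$ and $u$ implies the identity
\[
\nabla^aW_{ab}=2\big(\mathcal{L}_uE+E\,\nabla\!\cdot\! u\big)_b .
\]
Since $\mathcal{L}_u\theta^0=d\gamma+2\omega(v^1\theta^2-v^2\theta^1)$, where $v^1,v^2$ are the components, we find
\begin{equation}
\pa_z\gamma=0,\qquad v_i=-\frac{1}{2\omega}\epsilon_{ij}e_j\gamma,\qquad u(\gamma)+\gamma\nabla\!\cdot\! u+\gamma\pa_t\gamma=0 .
\label{bianchi}
\end{equation}
The first two relations show that $u$ is independent of $z$, that $u(\gamma)=\gamma\pa_t\gamma$, and that $\mathcal{L}_u\theta^0=(\pa_t\gamma)\theta^0$. The volume form is proportional to $\theta^0\wedge d\theta^0\wedge dz$, so $\nabla\!\cdot\! u=2\pa_t\gamma$. The last relation then becomes $4\gamma\pa_t\gamma=0$. Therefore $u$ is independent of $t$ as well, and we can use (\ref{Xgen}) with $h_{0i}=-\gamma v_i$ and $C_0=-D^2(\gamma^2)/4\omega$:
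\begin{align*}
X_{00}&=-2\omega^2(v^2+2\gamma^2),\qquad X_{33}=-\tfrac12D^2(\zeta^2),\\
X_{0i}&=\tfrac12\epsilon_{ij}D_j\Big[\omega\gamma^2+2\omega v^2-\frac{D^2(\gamma^2)}{4\omega}\Big].
\end{align*}
The equations are $R_{ab}+\alpha X_{ab}=(\Lambda+\alpha\omega^2\gamma^2)g_{ab}$. On a connected region, their components yield in turn
\begin{align*}
(00):&\quad v^2=-\tfrac32\gamma^2+{\rm const},\qquad\text{so that}\quad\zeta^2=\tfrac52\gamma^2+{\rm const};\\
(0i):&\quad D^2(\gamma^2)=-8\omega^2\gamma^2+{\rm const};\\
(33):&\quad 10\alpha\omega^2\gamma^2=\alpha\omega^2\gamma^2+{\rm const}.
\end{align*}
Hence $\gamma$ is constant, and $v_i=0$ by (\ref{bianchi}). But then $\Sigma_{11}-\Sigma_{33}=-2\alpha\omega^2\gamma^2\neq0$, which is a contradiction. So $\gamma\equiv0$, and the aether is spacelike.

For $\gamma\equiv0$ we have $E=0$ and $\lambda=0$, and both versions reduce to
\begin{equation}
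R_{ab}+\alpha X_{ab}=\Lambda g_{ab}.
\label{vaceq}
\end{equation}
In the metric $g+\epsilon h$, the field $e_0$ remains unit, geodesic and free of expansion, since its dual one-form is unchanged and the volume element is multiplied by a constant. Its shear is $O(\epsilon)$, and its squared vorticity is multiplied by $1-\epsilon v^2+O(\epsilon^2)$. The Raychaudhuri equation gives $X_{00}=-2\omega^2v^2$, that is,
\begin{equation}
2\omega^2(1-\alpha v^2)=-\Lambda .
\label{zerozero}
\end{equation}
Thus $v$ and $\zeta$ are constant. The case $v=0$ is impossible, since then $X_{ab}=0$. We rotate the frame at each point so that $u=v(e_1+\tau e_3)$, with a constant $\tau$. The rotated frame may depend on all four coordinates. It satisfies
\[
d\theta^1=\chi\wedge\theta^2,\qquad d\theta^2=-\chi\wedge\theta^1,\qquad d\chi=2\omega^2\theta^1\wedge\theta^2
\]
for some one-form $\chi=\chi_a\theta^a$. The last equation contains the relations
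\begin{gather}
e_A\chi_1-e_1\chi_A=\chi_A\chi_2,\qquad e_A\chi_2-e_2\chi_A=-\chi_A\chi_1,\label{int1}\\
e_1\chi_2-e_2\chi_1+\chi_1^2+\chi_2^2+2\omega\chi_0=2\omega^2.\label{int2}
\end{gather}
Put $\Gamma=\chi-\omega\theta^0$, $N=\Gamma^a\Gamma_a-\omega^2$ and $Q=\chi_1+\tau\chi_3$. Then
\begin{gather*}
\nabla e_0=\omega(\theta^2\otimes e_1-\theta^1\otimes e_2),\quad
\nabla e_1=\omega\theta^2\otimes e_0+\Gamma\otimes e_2,\quad
\nabla e_2=-\omega\theta^1\otimes e_0-\Gamma\otimes e_1,\\
\nabla_c(u^cu)=v^2\big[\chi_2(e_1+\tau e_3)+Qe_2\big],\qquad
\Box e_1=-2\omega\chi_1e_0-Ne_1+(\nabla\!\cdot\!\Gamma)e_2 .
\end{gather*}
The independent nonzero components of the Riemann tensor are $R_{0101}=R_{0202}=R_{1212}=\omega^2$. Commuting the derivatives in (\ref{Xdef}), we have $X_{ab}=\nabla_{(a}\nabla^ch_{b)c}-\frac12\Box h_{ab}-R_{acbd}h^{cd}$. For $x_{ab}=X_{ab}/v^2$ this gives
\begin{align*}
2x_{01}&=e_0\chi_2-Q(\chi_0-2\omega)-2\omega\chi_1, & x_{11}&=e_1\chi_2-Q\chi_1+N,\\
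2x_{02}&=e_0Q+\chi_0\chi_2, & x_{22}&=e_2Q+\chi_2^2-N-2\omega^2,\\
2x_{03}&=\tau(e_0\chi_2-2\omega\chi_1), & x_{33}&=\tau e_3\chi_2,\\
2x_{13}&=\tau(e_1\chi_2+N)+e_3\chi_2-Q\chi_3, & 2x_{23}&=e_3Q+\chi_2\chi_3+\tau(e_2\chi_2-\nabla\!\cdot\!\Gamma).
\end{align*}
By (\ref{vaceq}), the off-diagonal components vanish, and $x_{11}=x_{22}=x_{33}=\Lambda/(\alpha v^2)$.

Let $\tau\neq0$. The equations $x_{01}=x_{03}=0$ give $Q(\chi_0-2\omega)=0$. In a region where $Q\neq0$ we would have $\chi_0=2\omega$. Then (\ref{int1}) and $x_{03}=0$ would imply $\chi_1=0$ and $\chi_2=0$, contradicting (\ref{int2}). Hence $Q\equiv0$. Now $0=2x_{13}=\tau x_{11}+x_{33}/\tau$ gives $\Lambda=0$. The equation $x_{11}+x_{22}=0$ becomes $e_1\chi_2+\chi_2^2=2\omega^2$, so $\chi_2\neq0$ on a dense set, and $x_{02}=0$ yields $\chi_0=0$. Then $e_0\chi_2=0$ by (\ref{int1}), $\chi_1=0$ by $x_{03}=0$, and $\chi_3=0$ by $Q=0$.

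Let $\tau=0$. Then $x_{33}=0$, so again $\Lambda=0$. The off-diagonal equations read $e_A\chi_2=\chi_A\chi_1$ and $e_A\chi_1=-\chi_A\chi_2$. Together with (\ref{int1}), they give
\[
e_1\chi_A=-2\chi_2\chi_A,\qquad e_2\chi_A=2\chi_1\chi_A .
\]
The equation $x_{11}=x_{22}$, combined with (\ref{int2}), becomes $\chi_0^2-\chi_3^2=\omega\chi_0$. Differentiating it along $e_1$ and $e_2$, we get $\chi_0\chi_2=\chi_0\chi_1=0$. In a region where $\chi_0\neq0$ we would have $x_{11}+x_{22}=-2\omega^2$, which is impossible. Hence $\chi_0=\chi_3=0$, the frame descends to the base, and $x_{22}=0$ reads $e_2\chi_1=\chi_1^2$. A unit vector field on the hyperbolic plane is complete, and this Riccati equation has no nonzero solution defined on the whole line. So $\chi_1=0$.

In both cases $\chi=\chi_2\theta^2$, so $d\theta^1=0$ and $\theta^1=d\ell$. Equation (\ref{zerozero}) gives $v^2=1/\alpha$, and $v\leq1$ requires $\alpha\geq1$. This is (\ref{vac}). Conversely, for the field (\ref{vac}) we have $C_A=0$, and the Bochner formula for $|D\ell|=1$ gives $D_kD_l(D_k\ell D_l\ell)=m^2$. By (\ref{Xgen}), the only nonzero component of $X_{ab}$ is $X_{00}=-2\omega^2/\alpha$, so (\ref{vaceq}) holds with $\Lambda=0$. The statement (B) is proved.

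The field (\ref{vac}) is closed and has $\lambda=0$, so it is also a solution of the bumblebee gravity at the minimum of the potential. Closed vectors of constant norm have been used to generate other bumblebee solutions in \cite{Ovch}. The direction $e_1$ in the G\"odel universe appears in \cite{Jesus}, but there the derivative terms $X_{ab}$ were dropped, and these are the terms which replace the matter.

We now turn to causality. Call a perfect fluid {\it ordinary} if $\rho+p$ is nonnegative and not identically zero, and {\it axial} if $V^1=V^2=0$. The usual fluid at rest is axial. We consider solutions which are smooth on the whole spacetime and have a timelike aether. In the background version, we also require $u^0$ to be bounded.

{\bf (C)} {\it In both versions of the theory, a G\"odel-type solution without CTCs, filled with an ordinary axial fluid, exists if and only if $\alpha<0$. For every $\alpha<0$, the fluid can be chosen to be dust of constant positive density.}

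Let first $\alpha<0$. For the dynamical aether, take $m=2\omega$ and, in the frame (\ref{horo}),
\begin{equation}
u=\cosh\eta\;e_0-\sinh\eta\;e_2,\qquad e^{2\eta}=-\frac1\alpha .
\label{causal}
\end{equation}
Equation (\ref{aether}) holds with $\lambda=-2\alpha\omega^2$. Since $h_{00}+2h_{02}+h_{22}=e^{2\eta}$, Eq.~(\ref{Xconst}) gives a diagonal $\Sigma_{ab}$ with
\[
\Sigma_{00}=2\omega^2(1-\alpha e^{2\eta})=4\omega^2,\qquad \Sigma_{ij}=-2\omega^2(1+\alpha e^{2\eta})\delta_{ij}=0,\qquad\Sigma_{33}=0 .
\]
The source is dust at rest with $\rho=-2\Lambda=4\omega^2$. So, for $-1<\alpha<0$, the same G\"odel source generates both the noncausal metric (\ref{exact}) and a causal one. The two solutions meet at $\alpha=-1$.

For the background aether, take $u=\gamma e_0+\zeta e_3$ with constant components, and put $q=-\alpha\gamma^2\geq-\alpha$. By (\ref{Xconst}), the nonzero components of $\Sigma_{ab}$ are
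\[
\Sigma_{00}=2\omega^2(1+2q),\qquad \Sigma_{03}=2\alpha\omega^2\gamma\zeta,\qquad \Sigma_{ij}=\big[2\omega^2(1+q)-m^2\big]\delta_{ij}.
\]
For an axial fluid, Eq.~(\ref{fluid}) requires $f=\Sigma_{11}$, $wV_3^2=-f$, $wV_0^2=\Sigma_{00}+f$ and $wV_0V_3=\Sigma_{03}$. These conditions are satisfied by $w=(\Sigma_{00}^2-4\Sigma_{03}^2)^{1/2}$ and $f=\frac12(w-\Sigma_{00})\leq0$, that is, for
\begin{equation}
\rho+p=2\omega^2\sqrt{1+4(1-\alpha)q},\qquad m^2=\omega^2\Big[3+4q-\sqrt{1+4(1-\alpha)q}\Big].
\label{family}
\end{equation}
One can choose $\Lambda$ so that $p=0$. At $q=-\alpha$ we recover (\ref{branch}), and $m^2\to\infty$ as $q\to\infty$. Hence every G\"odel-type metric with $m^2\geq2(1-\alpha)\omega^2$ is a dust solution of the equations of \cite{FNPS}, and this range includes causal metrics. For small $|\alpha|$, the causal solutions in (\ref{causal}) and (\ref{family}) have $u^0$ of order $|\alpha|^{-1/2}$ or larger, so they are not seen in an expansion in $\alpha$.

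Let now $\alpha>0$ and $m^2\geq4\omega^2$. We begin with the background aether. An ordinary axial fluid has $T_{02}=0$ and $T_{00}+T_{11}\geq0$. By (\ref{main}),
\begin{equation}
X_{02}=0,\qquad 4\omega^2-m^2+\alpha(X_{00}+X_{11})\geq0 .
\label{linear}
\end{equation}
These conditions are linear in $h_{ab}$, which allows us to average. Consider all measurable, positive semidefinite tensors $h_{ab}$ of trace $-1$ whose components in the frame (\ref{horo}) are bounded by $\sup(u^0)^2$ and which satisfy (\ref{linear}) in the sense of distributions. This set contains $u_au_b$, and it is convex and weak-$*$ compact. It is invariant under the translations of $t,y,z$ and the dilations $(x,y)\to(x+c,e^{-mc}y)$, all of which preserve the frame. By the Markov-Kakutani theorem \cite{DS}, a commuting family of continuous affine maps of a nonempty compact convex set has a common fixed point. We apply it first to the translations, and then to the dilations, which preserve the set of translation-invariant tensors. Together these maps act transitively, so we obtain a tensor with constant components satisfying (\ref{linear}). For this tensor, (\ref{Xconst}) gives $h_{02}=0$ and
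\[
m^2\leq4\omega^2-2\alpha\omega^2(3h_{00}+h_{11}+2h_{22})\leq(4-6\alpha)\omega^2,
\]
because $h_{00}=1+h_\perp+h_{33}\geq1$. This contradicts $m^2\geq4\omega^2$.

For the dynamical aether, (A) leaves only the case $m^2=4\omega^2$. Set $\omega=1$, so that $g=\hat g+dz^2$, where $\hat g$ is the $AdS_3$ metric with $\hat R_{ab}=-2\hat g_{ab}$. Equation (\ref{aether}) says only that $u^3=0$ and $\lambda=-2\alpha$. The aether may be unbounded and may depend on all the coordinates. Denote by $\mathcal{D}[h]_{ab}=\delta\hat R_{ab}+2h_{ab}$ the variation of $\hat R_{ab}+2\hat g_{ab}$. Since $h_{3a}=0$, we have $\Sigma_{33}=0$, and the components tangent to $AdS_3$ are
\begin{equation}
\Sigma_{ab}=-2\hat g_{ab}+\alpha\,\mathcal{D}[h]_{ab}-\frac{\alpha}{2}\pa_z^2h_{ab}.
\label{ads}
\end{equation}
For an axial fluid, the transverse Euler equations give $e_1p=e_2p=0$. The commutator $[e_1,e_2]$ contains $e_0$, so $p=p(z)$. From $\Sigma_{33}=0$ we get $f=-wV_3^2\leq0$, and therefore
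\[
0\leq p-\Lambda=w\Big(\frac12+V_3^2\Big)\leq wV_0^2 .
\]
As the fluid is ordinary, $p-\Lambda>0$ near some value $z=z_0$. For a future unit timelike vector $k$ tangent to $AdS_3$, with $k^0=\cosh\beta$, Eq.~(\ref{fluid}) now implies
\begin{equation}
\Sigma_{ab}k^ak^b\geq(p-\Lambda)\cosh^2\beta .
\label{lower}
\end{equation}

We use the fact that all the timelike geodesics from a point $O$ of $AdS_3$ meet again after the proper time $s=\pi$. Their initial velocities form a unit hyperbolic plane $H$, with coordinates labelled by $\mu$, and along them $\hat g=-ds^2+\sin^2\!s\;d\Omega_H^2$. Since $e_0$ is a Killing vector, $\beta$ is constant on each geodesic, and it equals the distance in $H$ from the point $e_0(O)$. Put $\psi=\frac12(h^a_a+h_{ss})$. The linearized Raychaudhuri equation for the surfaces $s={\rm const}$ is
\[
\sin^2\!s\;\delta\hat R_{ss}=-\frac12\Delta_Hh_{ss}-\sin s\cos s\;\pa_sh_{ss}+\pa_s\big(\nabla_H^\mu h_{s\mu}-\sin^2\!s\;\pa_s\psi\big),
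\]
or, equivalently,
\begin{equation}
\sin^2\!s\;\mathcal{D}[h]_{ss}=-\frac12(\Delta_H-2)h_{ss}+\pa_s\big[\nabla_H^\mu h_{s\mu}-\sin^2\!s\;\pa_s\psi-\sin s\cos s\;h_{ss}\big].
\label{ident}
\end{equation}
The vectors $\pa_\mu$ are Jacobi fields, equal to $\sin s$ times parallel vectors. Hence $h_{s\mu}$ and its derivatives along $H$ are $O(\sin s)$, while $h_{ss}$ and $\psi$ are smooth up to both ends. So the square bracket vanishes at $s=0$ and $s=\pi$. Define two functions on $H\times\mathbb{R}$,
\[
I=\int_0^\pi h_{ss}\,ds,\qquad J=\int_0^\pi\sin^2\!s\;h_{ss}\,ds .
\]
Since $h_{ss}=(u_ak^a)^2$, they satisfy $0<J\leq I$. Integrating (\ref{ident}) and using (\ref{ads}) and (\ref{lower}), we get
\begin{equation}
\alpha\big[(\Delta_H-2)I+\pa_z^2J\big]=-2\int_0^\pi\sin^2\!s\;(\Sigma_{ss}-2)\,ds\leq2\pi-\pi(p-\Lambda)\cosh^2\beta .
\label{ineq}
\end{equation}
Multiply this by $\varphi=\cos2(z-z_0)$ and integrate over $|z-z_0|\leq\pi/4$. We have $\int\varphi\,dz=1$, and integration by parts gives
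\[
\int\varphi\,\pa_z^2J\,dz=2J|_{z_0+\pi/4}+2J|_{z_0-\pi/4}-4\int\varphi J\,dz\geq-4\int\varphi I\,dz .
\]
Let $\bar I(\beta)>0$ be the average of $\int\varphi I\,dz$ over the circle $\beta={\rm const}$ in $H$, and let $P=\int\varphi\,(p-\Lambda)\,dz>0$. The function $\Phi=3\cosh^2\beta-1$ satisfies $\Delta_H\Phi=6\Phi$. Therefore
\begin{equation}
\frac{d}{d\beta}\Big[\sinh\beta\;\Phi^2\frac{d}{d\beta}\frac{\bar I}{\Phi}\Big]=\sinh\beta\;\Phi\,(\Delta_H-6)\bar I\leq\frac{\pi}{\alpha}\sinh\beta\;\Phi\,(2-P\cosh^2\beta).
\end{equation}
At large $\beta$ the right-hand side behaves as a negative multiple of $e^{5\beta}$, and $\sinh\beta\,\Phi^2$ as a positive one. Hence the derivative of $\bar I/\Phi$ eventually stays below a negative constant, and $\bar I$ becomes negative. This contradiction completes the proof of (C).

The presence of the fluid is essential in this argument. Indeed, write $\hat g=-\cosh^2\!r\,d\bar t^{\,2}+dr^2+\sinh^2\!r\,d\phi^2$, and for $\alpha>0$ consider the smooth unit timelike field
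\begin{equation}
u_adx^a=-\sqrt{\cosh^2\!r+\alpha^{-1}\sinh^2\!r}\;d\bar t+\alpha^{-1/2}\tanh r\;dr .
\label{cmc}
\end{equation}
Comparing the components, one finds $\alpha h=\hat g+\mathcal{L}_Y\hat g$, where
\[
Y=-\frac12\tanh r\;\pa_r+\Big[F(r)-\frac{1+\alpha}{2}\,\bar t\,\Big]\pa_{\bar t},\qquad F'=-\frac{\alpha\,u_{\bar t}u_r}{\cosh^2r}.
\]
Since $\mathcal{D}[\mathcal{L}_Y\hat g]=0$ and $\mathcal{D}[\hat g]=2\hat g$, Eq.~(\ref{ads}) and $\Sigma_{3a}=0$ give $\Sigma_{ab}=0$. Thus, for every $\alpha>0$, the causal metric $AdS_3\times\mathbb{R}$ is an empty-space solution with a timelike dynamical aether and $\Lambda=0$. The field (\ref{cmc}) is a three-dimensional counterpart of the constant mean curvature aethers of \cite{BM}, which are known to shift the effective cosmological constant.

Let us also indicate the limits of (C). It does not cover a transverse flow of the fluid, except in the dynamical case with $m^2\neq4\omega^2$, nor an unbounded background aether, and we have not studied stability. Further, causality refers to the metric $g_{ab}$, to which the matter is coupled. The dynamical theory is the Einstein-aether theory with $c_1=c_4=0$ and $c_2=-c_3=\alpha$, whose tensor modes have the squared speed $1/(1+\alpha)$ \cite{JM}. For $-1<\alpha<0$ they are faster than light, and the absence of CTCs in $g_{ab}$ says nothing about signals carried by them.

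To summarize, we have treated the G\"odel-type metrics in the nonminimal aether-modified gravity without an ansatz for the aether. First, for a dynamical aether, every perfect-fluid solution has either $m^2=2(1-\alpha)\omega^2$ or $m^2=4\omega^2$, and the branch which continues the G\"odel universe keeps its CTCs at small coupling. Second, the question posed in \cite{FNPS} is settled: no timelike or null aether supports the G\"odel metric in empty space, and the spacelike aethers which do are exactly (\ref{vac}). Third, under the assumptions of (C), a causal G\"odel-type universe with an ordinary fluid exists for every negative coupling and for no positive one.

\end{document}
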